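\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\DD}{\mathbb D}
\newcommand{\BB}{\mathbb B}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}

\title[Dihedral coverings of trigonal curves]
{An elementary classification of the dihedral coverings of trigonal curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of Degtyarev's classification of the
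uniform dihedral quotients $\DD(Q)$ of the fundamental groups of trigonal
curves. Both the restrictions and the existence come from one inequality:
the mean value of $1/\ord b$ over the generating pairs $(a,b)$ of~$Q$ must
exceed~$1/6$. The computation also shows that one group, $\Z_{12}$, has to
be added to the original list.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
In~\cite{Deg}, A.~Degtyarev showed that only finitely many generalized
dihedral groups are uniform quotients of the fundamental groups of
nontrivial trigonal curves, and he listed these groups. His proof has three
parts. First, the braid monodromy of a non-isotrivial curve is compared with
the monodromy of the modular curve. Together with a theory of universal
curves, this reduces the problem to finding the congruence subgroups
$\Gamma_m(n)$ of genus zero. Next, these subgroups are taken from the work of
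D.~A.~Cox and W.~R.~Parry~\cite{CP}. Finally, the isotrivial curves are
classified and examined case by case. Another route is to pass to the torsion
of the Mordell--Weil group, see~\cite[\S6.1]{Deg}, and to apply the theory of
elliptic surfaces, see~\cite{CP,MP}.

The proof given here needs no modular uniformization, no elliptic surfaces,
no classification of singular fibers, and no previously computed genera. Its
tools are the Zariski--van Kampen theorem, the basic properties of compact
Riemann surfaces, and $2\times2$ integer matrices.

\subsection{Principal results}
For an abelian group~$Q$, let $\DD(Q)=Q\rtimes\Z_2$, where $\Z_2$ acts
by~$-\id$. The elements of $\DD(Q)\smallsetminus Q$ are called
\emph{reflections}. Let $\pi_C$ be the affine fundamental group of a trigonal
curve~$C$; this group and the notion of a trivial curve are recalled in
Subsection~\ref{s.equations}. An epimorphism $\pi_C\to\DD(Q)$ is
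\emph{uniform} if it sends all meridians of~$C$ to reflections,
cf.~\cite[\S4.1]{Deg}.

Let $w$ be the multiplicative function on the positive integers whose values
at the prime powers are
\begin{equation}\label{eq.w}
w(\ell^\nu)=\ell^\nu\Bigl(1+\nu\,\frac{\ell-1}{\ell+1}\Bigr)^{-1}.
\end{equation}

\begin{theorem}\label{th.main}
For an abelian group~$Q$, the following are equivalent:
\begin{enumerate}
\item $\DD(Q)$ is a uniform quotient of~$\pi_C$ for some nontrivial trigonal
curve~$C$;
\item $Q\cong\Z_m\oplus\Z_{mk}$ for some integers $m,k\ge1$ with
$m\,w(k)<6$;
\item $Q$ is a quotient of one of the groups
\begin{gather*}
\Z_2\oplus\Z_8,\quad \Z_4\oplus\Z_4,\quad \Z_2\oplus\Z_6,\quad
\Z_3\oplus\Z_6,\quad \Z_5\oplus\Z_5,\\
\Z_7,\quad \Z_9,\quad \Z_{10},\quad \Z_{12}.
\end{gather*}
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem~1.2.2 of~\cite{Deg} (we refer to the arXiv version) is the
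equivalence of (1) and~(3) with $\Z_{12}$ missing from the list. In that form
the statement is false, see Example~\ref{ex.12}; for every other group~$Q$
the two theorems say the same. The omission appears to be a slip in quoting
the list of subgroups of genus zero, as $\Gamma_1(12)$ is well known to be
one of them.
\end{remark}

The correction does not affect the consequences for irreducible curves,
\cite[Corollary~1.2.4 and Theorem~1.2.6]{Deg}, which we recover as well.

\begin{corollary}\label{cor.plane}
Let $\pi$ be either the group $\pi_C$ of an irreducible trigonal curve or the
group $\pi_1(\PP^2\smallsetminus D)$ of an irreducible plane curve~$D$ having
a point of multiplicity $\deg D-3$. If $\pi$ maps onto $\DD(Q)$, then $Q$ is
a quotient of $\Z_3\oplus\Z_3$, $\Z_5\oplus\Z_5$, $\Z_7$, or~$\Z_9$.
\end{corollary}

Theorem~\ref{th.main} is proved in Subsection~\ref{s.proof}, and
Corollary~\ref{cor.plane} in Subsection~\ref{s.plane}.

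We keep one idea of~\cite{CP} and~\cite{Deg}: the base of the ruling maps
onto an auxiliary curve depending on~$Q$ only, which must then be rational.
We build this curve directly from dihedral colorings, in the sense of
R.~H.~Fox~\cite{Fox}, of the roots of one cubic polynomial. It is a Hurwitz
space, and the relation of such spaces to modular curves, which we do not
use, goes back to M.~Fried~\cite{Fried}. The action of braids on generating
pairs and the Euler characteristics of its orbits are used by
M.~\"U\c{c}er~\cite{Ucer}, who obtains the classification for irreducible
curves from a more general study of the Burau representation. The determinant
argument in Lemma~\ref{l.trace} is found in~\cite[\S4.2]{Deg}, and
Lemma~\ref{l.twist} is the usual quadratic twist.

The savings come from three places. The comparison with the modular curve is
replaced by the substitution~\eqref{eq.split}. One lemma on rigid rotations
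disposes of all isotrivial curves and, at the same time, gives the
ramification of the auxiliary curve. Lastly, we compute neither the degree of
this curve nor its number of cusps (for which see~\cite{CP}
or~\cite[\S5]{HL}), but only their ratio. This ratio is the mean value of a
greatest common divisor, divided by the exponent of~$Q$, and it is found in a
few lines for all groups at once.

\subsection{Contents of the paper}
In Section~\ref{S.curves}, a trigonal curve is presented as a family of
triples of points in~$\C$. Section~\ref{S.braids} describes its dihedral
quotients in terms of colorings. Section~\ref{S.quotients} contains the count
and the proof of Theorem~\ref{th.main}, and Section~\ref{S.appl} deals with
irreducible curves.

\section{Trigonal curves}\label{S.curves}

This section fixes the terminology and introduces a standard family of
cubics.

\subsection{Equations}\label{s.equations}
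Let $\Sigma_d$ be the Hirzebruch surface with exceptional section~$E$. A
reduced curve $C\subset\Sigma_d\smallsetminus E$ is \emph{trigonal} if it has
degree three on the fibers. Remove from~$\Sigma_d$ the section~$E$ and a
fiber meeting~$C$ at three distinct points. In suitable coordinates on the
remaining plane~$\C^2$, the curve is given by
\begin{equation}\label{eq.W}
y^3-3p(x)y+2q(x)=0,
\end{equation}
where $p$ and~$q$ are polynomials satisfying
\begin{equation}\label{eq.deg}
\deg p\le2d,\qquad \deg q\le3d,\qquad \deg(p^3-q^2)=6d.
\end{equation}
The last condition says that the removed fiber has three distinct points
of~$C$. Conversely, any such pair $p,q$ defines a trigonal curve
in~$\Sigma_d$. The \emph{affine fundamental group} of~$C$ is
$\pi_C=\pi_1(\C^2\smallsetminus C)$.

The curve is \emph{trivial} if the roots of~\eqref{eq.W} are $c_is(x)^2$,
$i=1,2,3$, for some constants~$c_i$ and a polynomial~$s$. This is the
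definition of~\cite[\S4.4]{Deg}, written in coordinates.

\subsection{Triples and families}
A \emph{triple} is a set $Z\subset\C$ of three distinct points with zero sum.
Regarding~$Z$ as the set of roots of $y^3-3py+2q$, we identify the space of
triples with
\[
M=\{(p,q)\in\C^2 : p^3\ne q^2\}.
\]
For $\lambda\in\C^*$, the triple $\lambda Z$ has coordinates
$(\lambda^2p,\lambda^3q)$. Let $T=\C\smallsetminus\{0,1\}$ and, for $t\in T$,
let $S(t)$ be the triple with $p=q=t$. Then there is an isomorphism
\begin{equation}\label{eq.split}
\C^*\times T\to M\smallsetminus\{pq=0\},\qquad
(\lambda,t)\mapsto\lambda S(t),
\end{equation}
with inverse $\lambda=q/p$, $t=p^3/q^2$.

A \emph{family} is a map $Z\colon U\to M$ given by rational functions $p(x)$,
$q(x)$ on the complement $U\subset\C$ of a finite set. A trigonal curve
defines a family by~\eqref{eq.W}.

\section{The braid monodromy}\label{S.braids}

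We describe how braids act on the dihedral quotients of the group of a fiber,
and we study this action for rigid rotations.

\subsection{Colorings}
For a triple~$Z$, let $\pi_Z=\pi_1(\C\smallsetminus Z,R)$, where $R$ is any
sufficiently large positive number. This group is freely generated by
meridians $\alpha_1,\alpha_2,\alpha_3$ whose product
$\rho=\alpha_1\alpha_2\alpha_3$ is the class of the circle $|y|=R$. The
groups~$\pi_Z$ form a local system over~$M$. Its monodromy is Artin's
action~\cite{Artin} of the braid group $\pi_1(M)=\BB_3$, whose generators
$\sigma_1,\sigma_2$ act by
\[
\sigma_i\colon\ \alpha_i\mapsto\alpha_i\alpha_{i+1}\alpha_i^{-1},\quad
\alpha_{i+1}\mapsto\alpha_i,
\]
the third meridian being fixed.

Fix a reflection $r_0\in\DD(Q)$ and let $r_c=c\,r_0$ for $c\in Q$. Then
$r_ar_b=a-b$ and $r_ar_br_c=r_{a-b+c}$.

\begin{definition}
A \emph{coloring} of a triple~$Z$ is an epimorphism
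$\kappa\colon\pi_Z\to\DD(Q)$ sending the meridians to reflections and $\rho$
to~$r_0$. The \emph{opposite} coloring is $-\kappa=r_0\kappa r_0$, and the
unordered pair $\pm\kappa$ is a \emph{weak coloring}. A (weak) coloring of a
family $Z\colon U\to M$ is a (weak) coloring of $Z(x)$ depending continuously
on $x\in U$. Equivalently, it is a (weak) coloring of one triple $Z(x_0)$
invariant under the subgroup $Z_*\pi_1(U,x_0)\subset\BB_3$.
\end{definition}

Since $\kappa(\rho)=r_0$, a coloring has the form
\[
(\alpha_1,\alpha_2,\alpha_3)\mapsto(r_a,r_{a+b},r_b),
\]
and such a map is onto if and only if $a$ and~$b$ generate~$Q$. Thus,
\emph{the colorings of a triple are the generating pairs $(a,b)$ of~$Q$}. The
opposite coloring is $(-a,-b)$, and the action
$\kappa\mapsto\kappa\circ\beta$ of the braids is given by
\begin{equation}\label{eq.action}
(a,b)\sigma_1=(a-b,b),\qquad (a,b)\sigma_2=(a,a+b).
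\end{equation}
In other words, the row $(a,b)$ is multiplied by an integer matrix. The two
elementary matrices in~\eqref{eq.action} define an epimorphism
$\BB_3\to\SL(2,\Z)$.

\subsection{The Zariski--van Kampen theorem}
We use this classical theorem in the following form.

\begin{theorem}[see~\cite{vK}]
Let $Z\colon U\to M$ be a family defined by a trigonal curve~$C$, and let
$x_0\in U$. The inclusion of the line $x=x_0$ induces an epimorphism
$\pi_{Z(x_0)}\to\pi_C$. Its kernel is normally generated by the elements
$\alpha^{-1}\beta(\alpha)$, where $\alpha\in\pi_{Z(x_0)}$ and
$\beta\in Z_*\pi_1(U,x_0)$.
\end{theorem}

Any reflection can be moved to~$r_0$ by an automorphism
$r_c\mapsto r_{c+c_0}$ of $\DD(Q)$. Hence the condition $\kappa(\rho)=r_0$ is
not a restriction, and we obtain the next statement.

\begin{corollary}\label{c.vK}
The group $\DD(Q)$ is a uniform quotient of~$\pi_C$ if and only if the family
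defined by~$C$ has a coloring. In this case, $Q$ is generated by two
elements. \qed
\end{corollary}

\subsection{Rotations}\label{s.rotations}
From here to the end of Subsection~\ref{s.chi}, we assume that \emph{$Q$ is
generated by two elements and $4<|Q|<\infty$}.

The \emph{rotation by $e$ turns} of a triple~$Z$ is the path
$\exp(2\pi ie\tau)Z$, $\tau\in[0,1]$. It is a loop in three cases:
\begin{itemize}
\item[--] $e\in\Z$;
\item[--] $3e\in\Z$ and $Z$ is an equilateral triangle;
\item[--] $2e\in\Z$ and $Z=\{0,\pm c\}$.
\end{itemize}
Up to conjugation, its braid is $(\sigma_1\sigma_2)^{3e}$ in the first two
cases and $(\sigma_1\sigma_2\sigma_1)^{2e}$ in the last one.
By~\eqref{eq.action},
\[
(a,b)\sigma_1\sigma_2=(a-b,a),\qquad (a,b)\sigma_1\sigma_2\sigma_1=(-b,a).
\]
These two matrices have eigenvalues $\exp(\pm\pi i/3)$ and
$\exp(\pm\pi i/2)$, respectively. Hence, the matrix of any closed rotation by
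$e$ turns has trace $2\cos\pi e$, and the matrix of one full turn is~$-\id$.

\begin{lemma}\label{l.trace}
Let $\kappa=(a,b)$ be a coloring of a triple.
\begin{enumerate}
\item If a closed rotation by $e$ turns takes $\kappa$ to $\epsilon\kappa$,
$\epsilon=\pm1$, then $e\in\Z$ and $\epsilon=(-1)^e$.
\item The $\sigma_1$-orbit of the weak coloring $\pm\kappa$ has length
$\ord b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $(a,b)g=\epsilon(a,b)$ for a matrix $g\in\SL(2,\Z)$ with
$\lvert\tr g\rvert\le2$. The epimorphism $\Z^2\to Q$ given by the row $(a,b)$
kills the columns of $g-\epsilon\id$. Therefore, $|Q|$ divides
\[
\det(g-\epsilon\id)=2-\epsilon\tr g\in\{0,1,2,3,4\}.
\]
As $|Q|>4$, we get $\tr g=2\epsilon$. For a rotation, this reads
$\cos\pi e=\epsilon$, which is~(1). The matrix of $\sigma_1^N$ has trace~$2$,
so that $\epsilon=1$. Thus, $(a-Nb,b)=\pm(a,b)$ if and only if $Nb=0$, which
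is~(2).
\end{proof}

In particular, letting $e=0$, we see that $\kappa\ne-\kappa$.

\begin{lemma}\label{l.twist}
Let $Z\colon U\to M$ be a family with a weak coloring. Then, for each
rational function~$h$ without zeros or poles in~$U$, the family $hZ$ has a
weak coloring. For a suitable polynomial~$h$, it has a coloring.
\end{lemma}

\begin{proof}
Let $\pm\kappa$ be the weak coloring of $Z(x_0)$. A loop $\gamma$ in~$U$
takes $\kappa$ to $\epsilon(\gamma)\kappa$, where
$\epsilon\colon\pi_1(U)\to\{\pm1\}$ is a character. Identify the colorings of
$Z(x_0)$ and $h(x_0)Z(x_0)$ by means of a path from~$1$ to $h(x_0)$
in~$\C^*$. The braid of $hZ$ along~$\gamma$ is that of~$Z$ multiplied by $N$
full turns, where $N$ is the winding number of $h\circ\gamma$ about~$0$.
Hence it takes $\kappa$ to $(-1)^N\epsilon(\gamma)\kappa$, and $\pm\kappa$ is
still invariant. To make all signs positive, let $h=\prod(x-x_i)$, the
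product running over those points $x_i\in\C\smallsetminus U$ about which
$\epsilon=-1$.
\end{proof}

\section{Uniform dihedral quotients}\label{S.quotients}

We attach to~$Q$ a compact Riemann surface, show that $\DD(Q)$ occurs exactly
when this surface has a rational component, and find the sign of the Euler
characteristic of each component.

\subsection{The curve of colorings}
The pairs $(t,\pm\kappa)$, where $t\in T$ and $\pm\kappa$ is a weak coloring
of $S(t)$, form a finite unramified covering of~$T$. Filling in the
punctures, we obtain a compact Riemann surface~$X_Q$, possibly disconnected,
and a finite holomorphic map $t\colon X_Q\to\PP^1$.

\begin{lemma}\label{l.only-if}
Assume that $X_Q$ has no rational component. Then each family with a weak
coloring has the form $Z(x)=h(x)W$, where $W$ is a constant triple and $h$ is
a rational function. Each trigonal curve whose family has a coloring is
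trivial.
\end{lemma}

\begin{proof}
Suppose that $t(x)=p^3/q^2$ is not constant, and shrink~$U$ so that $pq\ne0$
on~$U$. By~\eqref{eq.split} and Lemma~\ref{l.twist}, the family
$S(t(x))=(p/q)Z(x)$ has a weak coloring. This means that the map
$t\colon U\to T$ lifts to~$X_Q$. Since $X_Q\to\PP^1$ is finite, the
singularities of the lift are removable. We obtain a nonconstant holomorphic
map $\PP^1\to X_Q$, whose image is a rational component. This is a
contradiction.

Thus, $p^3/q^2$ is a constant, possibly $0$ or~$\infty$. Then $p=p_0h^2$ and
$q=q_0h^3$, where $p_0,q_0$ are constants and
\[
h=\prod(x-x_i)^{e_i},\qquad x_i\in\C\smallsetminus U,\quad e_i\in\mathbb Q.
\]
(Take $h$ proportional to $q/p$, or to $q^{1/3}$ if $p\equiv0$, or to
$p^{1/2}$ if $q\equiv0$.) Hence $Z(x)=h(x)W$, and the braid about~$x_i$ is a
rotation by $e_i$ turns. By Lemma~\ref{l.trace}(1), all $e_i$ are integers,
and they are even if $Z$ has a coloring. For a trigonal curve, $p$ and~$q$
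are polynomials, so that $e_i\ge0$ and $h$ is the square of a polynomial.
\end{proof}

\begin{lemma}\label{l.if}
If $X_Q$ has a rational component, there is a nontrivial trigonal curve whose
family has a coloring.
\end{lemma}

\begin{proof}
Choose a coordinate~$x$ on this component so that $t(\infty)\in T$. Then
$t=u(x)/v(x)$, where the polynomials $u$, $v$, and $u-v$ have the same degree
$\mu>0$. By the definition of~$X_Q$, the family $S(t(x))$ over
$U=\{uv(u-v)\ne0\}$ has a weak coloring. By Lemma~\ref{l.twist}, so does
$vS(t(x))$, and $hvS(t(x))$ has a coloring for some polynomial~$h$. For the
last family,
\[
p=uvh^2,\qquad q=uv^2h^3,\qquad p^3-q^2=u^2v^3(u-v)h^6.
\]
These polynomials satisfy~\eqref{eq.deg} with $d=\mu+\deg h$ and thus define
a trigonal curve. It is nontrivial because $p^3/q^2=u/v$ is not constant.
\end{proof}

\subsection{The Euler characteristic}\label{s.chi}
Any loop in~$M$ can be pushed off the curve $pq=0$. Hence,
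by~\eqref{eq.split}, the group $\BB_3$ is generated by $S_*\pi_1(T)$ and the
full turn, and the latter fixes all weak colorings. It follows that the
components of~$X_Q$ correspond to the orbits of $\SL(2,\Z)$ on the set of
weak colorings $\pm(a,b)$.

\begin{proposition}\label{p.chi}
Let $Q\cong\Z_m\oplus\Z_{mk}$, and let $X$ be the component of~$X_Q$
corresponding to an orbit~$O$. Then
\[
\chi(X)=\sum_{\pm(a,b)\in O}\Bigl(\frac1{\ord b}-\frac16\Bigr)
=|O|\,\Bigl(\frac1{m\,w(k)}-\frac16\Bigr).
\]
In particular, $X$ is rational if and only if $m\,w(k)<6$.
\end{proposition}

\begin{proof}
Since $\chi(T)=-1$, the part of~$X$ over~$T$ has Euler characteristic $-|O|$.
The points over $t=0$, $\infty$, and~$1$ are the cycles of the three local
monodromies acting on~$O$.

The loop $(p,q)=(t,t)$, $|t|=\frac12$, is freely homotopic in~$M$ to the loop
$(0,t)$, via $(\tau t,t)$, $\tau\in[0,1]$. The roots of $y^3+2t$ rotate by
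one third of a turn. Likewise, the loop $(t,t)$, $|t|=2$, is homotopic to
$(t,0)$, via $(t,\tau t)$, and the roots of $y^3-3ty$ rotate by half a turn.
By Lemma~\ref{l.trace}(1), all cycles have length~$3$ in the former case
and~$2$ in the latter. This gives $|O|/3$ points over~$0$ and $|O|/2$ points
over~$\infty$.

Near $t=1$, the equation of $S(t)$ is $(y-1)^2(y+2)=(t-1)(3y-2)$. One root
stays near~$-2$, and the two others, approximately $1\pm\sqrt{(t-1)/3}$, are
exchanged by a half twist. Thus, the braid is conjugate to~$\sigma_1$. By
Lemma~\ref{l.trace}(2), it has $\sum_O1/\ord b$ cycles. As
$-1+\frac13+\frac12=-\frac16$, the first equality is proved.

It remains to find the mean value of $1/\ord b$ over~$O$. Let $n=mk$. By the
Smith normal form, applied to the kernel of the epimorphism $\Z^2\to Q$ given
by a pair in~$O$, the orbit contains a pair $\pm(a_0,b_0)$ with
\[
Q=\langle a_0\rangle\oplus\langle b_0\rangle,\qquad
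\ord a_0=m,\qquad \ord b_0=n.
\]
The group $\SL(2,\Z)$ acts on~$O$ through its quotient $G=\SL(2,\Z_n)$.
Hence, we can average over $g\in G$ instead, letting $b=\xi a_0+\eta b_0$,
where $(\xi,\eta)$ is the second column of~$g$. This column is unimodular,
that is, $\xi$ and~$\eta$ generate~$\Z_n$. If $Nb=0$, then $m$ divides both
$N\xi$ and $N\eta$, and so $m$ divides~$N$. Therefore,
$\ord b=m\ord(m\eta b_0)=n/\gcd(\eta,k)$, and
\[
\frac n{\ord b}=\gcd(\eta,k)=\sum_{\delta\mid k,\ \delta\mid\eta}\varphi(\delta),
\]
where $\varphi$ is Euler's function.

Fix a divisor $\delta$ of~$k$. The group~$G$ acts transitively on the
unimodular vectors in~$\Z_\delta^2$, so that $(\xi,\eta)\bmod\delta$ is
equidistributed among them. There are
$\delta^2\prod_{\ell\mid\delta}(1-\ell^{-2})$ such vectors, $\ell$ running
over primes, and $\varphi(\delta)$ of them have $\eta=0$. Thus, the mean
value of $n/\ord b$ is
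\[
\sum_{\delta\mid k}
\frac{\varphi(\delta)^2}{\delta^2\prod_{\ell\mid\delta}(1-\ell^{-2})}
=\sum_{\delta\mid k}\,\prod_{\ell\mid\delta}\frac{\ell-1}{\ell+1}
=\prod_{\ell^\nu\|k}\Bigl(1+\nu\,\frac{\ell-1}{\ell+1}\Bigr)
=\frac k{w(k)}.
\]
Dividing by $n=mk$, we get the second equality. Finally, a connected compact
Riemann surface is rational if and only if its Euler characteristic is
positive.
\end{proof}

\begin{example}\label{ex.12}
The group $\Z_{12}$ has $48$ generating pairs up to sign, and they form one
orbit. The numbers of those with $\ord b=12$, $6$, $4$, $3$, $2$, $1$ are
$24$, $6$, $8$, $6$, $2$, $2$, respectively. Hence
\[
\chi(X_Q)=(2+1+2+2+1+2)-48/6=2,
\]
in agreement with $w(12)=24/5$. By Lemma~\ref{l.if} and Corollary~\ref{c.vK},
$\DD(\Z_{12})$ is a uniform quotient of the group of a nontrivial trigonal
curve. None of the other eight groups in Theorem~\ref{th.main}(3) has
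exponent divisible by~$12$.
\end{example}

\subsection{Proof of Theorem~\ref{th.main}}\label{s.proof}
We start with the equivalence of (2) and~(3). When $\nu\ge0$ increases by
one, the numerator $\ell^\nu$ in~\eqref{eq.w} is multiplied by $\ell\ge2$ and
the denominator by less than~$2$. Hence $w(\ell^\nu)$ increases with~$\nu$.
One has $w(\ell)=(\ell+1)/2\ge6$ for primes $\ell\ge11$, and the values
\[
w(16)=\tfrac{48}7,\quad w(27)=\tfrac{54}5,\quad
w(25)=\tfrac{75}7,\quad w(49)=\tfrac{98}5
\]
exceed~$6$. This leaves the prime powers $2,4,8,3,9,5,7$. Multiplying their
values, we find all solutions of $m\,w(k)<6$:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccccccccc}
k&1&2&3&4&5&6&7&8&9&10&12\\ \hline
w(k)&1&\frac32&2&\frac{12}5&3&3&4&4&\frac92&\frac92&\frac{24}5\\
m\le{}&5&3&2&2&1&1&1&1&1&1&1
\end{array}
\]
The resulting nineteen groups $\Z_m\oplus\Z_{mk}$ are precisely the quotients
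of the nine groups in~(3).

If $Q$ has two generators and $4<|Q|<\infty$, then (1) is equivalent to~(2).
Indeed, by Corollary~\ref{c.vK} and Lemmas~\ref{l.only-if} and~\ref{l.if},
statement~(1) holds if and only if $X_Q$ has a rational component, and
Proposition~\ref{p.chi} applies.

The other cases follow from the fact that property~(1) passes to the
quotients of~$Q$. The nine groups in~(3) have order greater than~$4$, so they
satisfy~(1), and so do all their quotients. Conversely, let $Q$ satisfy~(1).
By Corollary~\ref{c.vK}, it has two generators. It is finite, as otherwise it
would map onto $\Z_{11}$, which violates~(2) and hence~(1). If $|Q|>4$, we
already know that (2) holds, and all groups of order at most~$4$ are in the
table. \qed

\section{Further applications}\label{S.appl}

The first assertion of Lemma~\ref{l.only-if} needs a weak coloring only. For
this reason, it also applies to cubic equations that are not monic in~$y$.

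\subsection{Proof of Corollary~\ref{cor.plane}}\label{s.plane}
In the case of a plane curve~$D$, choose affine coordinates so that the
distinguished point is the point at infinity of the vertical lines. The
affine equation of~$D$ then has degree three in~$y$, and
$\pi_1(\C^2\smallsetminus D)$ maps onto $\pi_1(\PP^2\smallsetminus D)$. Thus,
in both cases we can assume that $\pi=\pi_1(\C^2\smallsetminus C)$, where $C$
is an irreducible affine curve of degree three in~$y$.

The group~$\pi$ is finitely generated, and it is normally generated by any
meridian of~$C$. Hence the meridians are sent to reflections, and the
abelianization $(Q/2Q)\oplus\Z_2$ of $\DD(Q)$ is cyclic. It follows that $Q$
is finite of odd order. The groups $0$ and~$\Z_3$ are allowed, so we assume
that $|Q|>4$.

Let $U\subset\C$ be the set of those~$x$ over which $C$ has three distinct
points. Over~$U$, the complement of~$C$ is a locally trivial fibration, and
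its fundamental group maps onto~$\pi$. The image in~$\pi$ of the group of a
fiber is therefore normal. As it contains a meridian, it equals~$\pi$. Thus,
the group of each fiber has an epimorphism onto $\DD(Q)$, which is defined up
to conjugation and depends continuously on $x\in U$.

Shift the three points in each fiber by their mean value, a rational function
of~$x$, to obtain a family $Z\colon U\to M$. Since $|Q|$ is odd, all
reflections are conjugate to~$r_0$, and the centralizer of~$r_0$ is
$\{1,r_0\}$. Hence each of the conjugacy classes of epimorphisms above
contains exactly one pair $\pm\kappa$ of colorings. In other words, $Z$ has a
weak coloring; in particular, $Q$ has two generators. As $C$ is irreducible,
the points of $Z(x)$ are not rational functions of~$x$. By
Lemma~\ref{l.only-if}, the surface $X_Q$ has a rational component. By
Proposition~\ref{p.chi}, $Q$ is one of the groups of odd order in the table
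of Subsection~\ref{s.proof}, and these are the groups in the statement. \qed

\end{document}
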